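# The Rank Filtration of the Cyclic Cycle Complex

Claude

*Autonomous unpublished manuscript*

In [H] Hatcher associates a simplicial complex $C_x(S)$ to each nonzero homology class $x$ in a closed oriented surface $S$ of genus $g$, and proves that it is contractible. The geometry of this complex has since been studied by Schultens [S] and Haettel [Hae]. On the topological side, later work has concentrated on the subcomplex of connected cycles, the complex of homologous curves. Putman [P1] showed that it is connected for $g\ge3$, and Hatcher and Margalit [HM] rederived this from the contractible complex of Bestvina, Bux and Margalit [BBM]. Minahan [M] gave an argument that it is $(g-3)$-acyclic. Gaifullin [G] corrected the argument and proved $(g-3)$-connectivity, and Putman [P2] independently proved simple connectivity for $g\ge4$.

Here we place these two complexes at the ends of a filtration, and show that much of the contractibility of $C_x(S)$ survives in the intermediate terms. Every term is $(g-3)$-connected. Toward the top the connectivity is about twice as large, and for the two terms just below $C_x(S)$ we determine it exactly.

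We recall the definitions. A *cycle* is a nonempty finite union of disjoint oriented simple closed curves. It is *reduced* if every complementary region has both an incoming and an outgoing boundary circle. The vertices of $C_x=C_x(S)$ are the isotopy classes of reduced cycles representing $x$. Vertices $c_0,\dots,c_k$ span a simplex if they can be realized disjointly so as to divide $S$ into a cyclic chain of cobordisms, each going from one $c_i$ to the next.

The *rank* of a simplex is the dimension of the subspace of $H_1(S;\mathbb R)$ spanned by all the individual curves occurring in it. Let $C^r_x$ be the subcomplex of simplices of rank at most $r$, or equivalently of those whose complementary regions have total genus at least $g-r$. Thus
$$C^1_x\subset C^2_x\subset\cdots\subset C^g_x=C_x .$$
For primitive $x$ the first term is the complex of homologous curves. The term $C^{g-1}_x$ is obtained by discarding the simplices that cut $S$ into planar pieces.

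**Theorem.** *Let $g\ge2$ and $x\ne0$, and let $r\ge 1$.*

*(a) $C^r_x$ is $(g-3)$-connected.*

*(b) If $r\le g-3$ then $C^r_x$ is also $(3r-g+1)$-connected.*

*(c) If $r=g-1$ or $r=g-2$ then $C^r_x$ is $(g+r-4)$-connected, and is homotopy equivalent to a nontrivial wedge of spheres of dimension $g+r-3$.*

The case $r=1$ of (a) is the theorem of Minahan and Gaifullin. We obtain a new proof of it, which uses from [G] only a preliminary proposition on splitting curves. Hatcher's theorem is an ingredient of the proof and is not reproved. The closest relative of (c) known to us is the theorem of Petersen and Wade [PW] that the complex of non-simple disk systems in a handlebody is spherical.

The statement one would most like is that $C^r_x$ is a wedge of $(g+r-3)$-spheres for every $r$. The theorem gives this for $r=1$ and $r\ge g-2$, hence for all $r$ when $g\le4$. We have neither proved nor disproved it for $2\le r\le g-3$. Nothing stronger can hold:

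**Proposition.** *For $1\le r\le g-1$ the complex $C^r_x$ has dimension $g+r-3$, and its reduced homology in this dimension is nonzero.*

*Proof.* Take a simplex of rank $r'\le r$ and keep one curve from each family of parallel curves in it. The dual graph has first Betti number $r'$ and no vertex of valence one, so it has at most $2r'-2$ vertices of valence at least three. Vertices of valence two are regions of positive genus, so there are at most $g-r'$ of these. Each cobordism of the simplex contains one of the regions. Hence the simplex has at most $g+r'-2$ vertices.

We will see below that the homeomorphism type of $C^r_x$ is unchanged when $x$ is multiplied by a positive integer. So it suffices to find a sphere of dimension $g+r-3$ for one primitive class. Write $S$ as a cyclic chain of four-holed spheres $Q_1,\dots,Q_{g-1}$, with $Q_i$ going from $a_i+b_i$ to $a_{i+1}+b_{i+1}$. In each $Q_i$ choose two different curves $c_i,c_i'$ separating the incoming pair from the outgoing pair.

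The cycles $a_i+b_i$, together with one of $c_i,c_i'$ for each $i$, span a simplex. A face involving $j$ of the cycles $a_i+b_i$ has rank $j+1$. Thus $C^r_x$ contains the join of the $g-1$ zero-spheres $\{c_i,c_i'\}$ with the boundary of the simplex on $a_1+b_1,\dots,a_r+b_r$. This is the required sphere. ∎

To prepare for the proof of the theorem we group the simplices of $C_x$ into polyhedra. A *multicurve* will mean a system $M$ of disjoint oriented essential curves, no two parallel, taken up to isotopy. Let $\Gamma(M)$ be its directed dual graph and $V(M)$ the real span of its homology classes. The relations among these classes are generated by the boundaries of the complementary regions, so $V(M)\cong H^1(\Gamma(M);\mathbb R)$. Put
$$P(M)=\Big\{w\in\mathbb R^M_{\ge0}:\ \sum_c w_c[c]=x\Big\}.$$
We say that $M$ *carries* $x$ if some point of $P(M)$ has all its coordinates positive. In this case the dimension of $P(M)$ is one less than the number of regions.

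Suppose $M$ is reduced and carries $x$. The faces of $P(M)$ are the $P(M')$ with $M'\subset M$ carrying $x$, and these $M'$ are again reduced. Otherwise some region of $M'$ would be a source or a sink, and would contain a directed circuit of $\Gamma(M)$. This circuit would have both positive and zero intersection number with $x$.

Fix an integer solution $w^0$ of $\sum w_c[c]=x$. Every solution has the form $w^0+\sum_R t_R\,\partial R$, summed over the regions $R$. The hyperplanes $t_R-t_{R'}\in\mathbb Z$ cut $P(M)$ into simplices. The vertices of such a simplex are integer points $w,\ w+\partial C_0,\ w+\partial C_0+\partial C_1,\dots$, where $C_0,\dots,C_k$ is an ordered partition of the regions. When integer weights are read as numbers of parallel copies, these are exactly the simplices of $C_x$ made from curves of $M$. So $C^r_x$ is the union of the polyhedra $P(M)$ with $\dim V(M)\le r$. Scaling the weights gives the homeomorphism used above.

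The polyhedron $P(M)$ is bounded exactly when some linear functional is positive on $[c]$ for every $c\in M$, a condition which forces $M$ to be reduced. The bounded polyhedra are the cells of the complex $B$ of [BBM]. (The inclusion of $B$ in $C_x$ is noted in [S].) An unbounded $P(M)$ contains no line, so it deformation retracts to its boundary. Performing these retractions in order of decreasing dimension retracts each $C^r_x$ to $B^r=B\cap C^r_x$.

For a subspace $V$, let $B(V)$ be the union of the cells with $V(M)\subset V$, and let $B'(V)$ be the union of those with $V(M)\subsetneq V$. We will build $B(V)$ from $B'(V)$ by coning off complexes of the following kind.

A *labeled surface* is a compact connected oriented surface $F$, not an annulus, of genus $h$ with $N\ge2$ boundary circles, together with two further data:

- vectors $k_1,\dots,k_N$ of sum zero in a real vector space, one for each boundary circle;
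- a quadratic form $q=\rho^2-q'$ on this vector space, with $\rho$ linear and $q'$ positive semidefinite, such that $q(k_i)\ge1$ for all $i$.

For a separating curve $c$ in $F$, let $q(c)$ be the value of $q$ on the sum of the labels on either side of $c$. If $N\ge3$, let $X(F)$ be the full subcomplex of the curve complex of $F$ on the separating curves with $q(c)>1$. If $N=2$, let $X(F)$ be the full subcomplex on the curves separating the two boundary circles. As usual, boundary-parallel curves are not vertices.

Write $\ell(X)\ge n$ to mean that $X$ is $(n-2)$-connected. Thus $\ell(X)\ge0$ always holds, $\ell(S^{n-1})=n$, and $\ell(X*Y)\ge\ell(X)+\ell(Y)$. Coning off a subcomplex with $\ell\ge n$ amounts, up to homotopy, to attaching cells of dimension at least $n$.

**Lemma 1.** *Let $V$ be the span of a cell of $B$, with $\dim V\ge2$. Then $B(V)$ is obtained from $B'(V)$ by successively coning off subcomplexes of the form*
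$$\partial P(K)*X(F_1)*\cdots*X(F_v),$$
*where $P(K)$ is a cell with $V(K)=V$, and $F_1,\dots,F_v$ are the complementary regions of $K$, suitably labeled.*

**Lemma 2.** *For every labeled surface, $\ell(X(F))\ge h+\min(N-3,\ N/2-1)$.*

**Lemma 3.** *For every labeled surface, $\ell(X(F))\ge N-e(h)$, where $e(0)=3$, $e(1)=2$, and $e(h)=h$ for $h\ge2$.*

We will use more than once the inequality
$$e(h_1)+e(h_2)\le e(h_1+h_2)+3. \tag{1}$$

*Proof of the Theorem, assuming the lemmas.* Let $\dim V=r\ge2$, and let $J$ be one of the joins in Lemma 1. Say $F_i$ has genus $h_i$ and $N_i$ boundary circles. Then
$$\dim P(K)=v-1,\qquad \sum h_i=g-r,\qquad \sum (N_i-2)=2r-2 .$$

In particular $\sum(h_i+N_i/2-1)=g-1$. The bound of Lemma 2 falls short of $h_i+N_i/2-1$ by $1$ if $N_i=2$, by $1/2$ if $N_i=3$, and not at all otherwise. Since $r\ge2$, either some $N_i$ is at least $4$ or two of them equal $3$. The total shortfall is therefore at most $v-1$, and $\ell(J)\ge g-1$.

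Using Lemma 3 and (1) instead, we get
$$\ell(J)\ge (v-1)+\sum N_i-e(g-r)-3(v-1)=2r-e(g-r).$$

Treating all $V$ of dimension $r$, we see that $B^r$ is obtained from $B^{r-1}$, up to homotopy, by attaching cells of dimension at least
$$n_r=\max\big(g-1,\ 2r-e(g-r)\big).$$
These numbers are nondecreasing in $r$, and $B=B^g$ is contractible by [H] or [BBM]. Hence $B^r$ is $(n_{r+1}-2)$-connected for $r<g$. We have $n_g=2g-3$, $n_{g-1}=2g-4$ when $g\ge3$, and $n_{r+1}\ge 3r+3-g$ when $r\le g-3$. Together with the Proposition this gives all three statements. ∎

Since the argument adds one subspace $V$ at a time, it proves a little more. For any subspace $U\subset H_1(S;\mathbb R)$ containing $x$, the cycles all of whose curves have classes in $U$ span a $(g-3)$-connected subcomplex of $C_x$. Indeed, $B$ is obtained from $B(U)$ by adding the subspaces $V\not\subset U$ in order of dimension.

*Proof of Lemma 1.* The Morse functions in [HM], [M], [G] and [P2] are based on the total weight $\sum w_c$. This is unsuitable here, because its maximum on a cell can occur on a face of smaller rank. We replace it by a volume, defined in the manner of John's extremal ellipsoid [J].

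Let $\bar V=V/\mathbb Rx$, and write $\bar c$ for the image of $[c]$. Give $\bar V$ an inner product in which the image of $V\cap H_1(S;\mathbb Z)$ has covolume one. Consider triples $(\rho,A,s)$, where $\rho$ is a linear functional on $V$ with $\rho(x)=1$, $A$ is a positive definite symmetric operator on $\bar V$, and $s>0$. Such a triple *fits* a multicurve $M$ with classes in $V$ if
$$\rho(c)\ \ge\ \sqrt{s^2+|A\bar c|^2}\qquad\text{for all }c\in M. \tag{2}$$
For a cell $P(M)$ with $V(M)=V$, define the *volume* of $M$ to be the maximum of $s\det A$ over the triples that fit $M$.

Some triple satisfies (2) strictly, since some functional is positive on $M$. Each $c\in M$ has weight at least $1$ at some integer point of $P(M)$, so (2) and $\rho(x)=1$ imply $\rho(c)\le1$. As the classes span $V$, the triples that fit $M$ form a bounded set, and the maximum is attained.

Only finitely many volumes exceed a given $\epsilon>0$. To see this, note that $|A\bar c|\le1$ for all $c\in M$, so $\det A\le1$ by Hadamard's inequality. If the volume exceeds $\epsilon$ then $s>\epsilon$, and so $\sum w_c<1/\epsilon$ on $P(M)$. The volume is determined by the directed graph $\Gamma(M)$ together with one integer point of $P(M)$, and this leaves finitely many possibilities.

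We are maximizing the concave function $\log s+\log\det A$ subject to convex constraints that can be satisfied strictly. The Lagrange multiplier conditions are therefore necessary and sufficient for a maximum. Call $c$ *tight* if equality holds in (2). The conditions ask for a number $\mu$ and numbers $u_c\ge0$, vanishing unless $c$ is tight, such that
$$\sum u_c[c]=\mu x,\qquad \frac1s=\sum\frac{u_c\,s}{\rho(c)},\qquad \operatorname{tr}(A^{-1}H)=\sum\frac{u_c}{\rho(c)}\langle A\bar c,H\bar c\rangle \tag{3}$$
for all symmetric operators $H$ on $\bar V$.

Let $M_0$ be the support of $u$. It is nonempty by the second equation, so $\mu=\sum u_c\rho(c)>0$, and $M_0$ carries $x$. In the third equation take $H$ to be the projection onto the orthogonal complement of the $\bar c$ with $c\in M_0$. The right side vanishes, so $H=0$. Thus $M_0$ spans $V$.

This has two consequences. First, the optimal triple is unique. Strict concavity determines $A$ and $s$. A second optimal functional $\rho'$ would satisfy $\rho'\ge\rho$ on $M_0$ and $\sum u_c\rho'(c)=\sum u_c\rho(c)$, so it would equal $\rho$. Second, $x$ is in the interior of the cone in $V$ spanned by $M_0$, which gives:

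$(*)$ *If $M'\supset M_0$ is a multicurve with classes in $V$ that is fitted by the optimal triple of $M$, then $M'$ carries $x$, and $P(M')$ is a cell with span $V$ and the same optimal triple.*

Let $T(M)$ be the set of tight curves for the optimal triple. Call a region *bivalent* if it has exactly two boundary circles. Such a region has positive genus. Define the *core* $K(M)$ by deleting from $T(M)$ each curve that has bivalent regions of $T(M)$ on both sides. Since $\dim V\ge2$, the graph $\Gamma(T(M))$ is not a circle, so each deleted curve is homologous to a curve of the core. We can transfer its multiplier to that curve without disturbing (3), and so assume $M_0\subset K(M)$. By $(*)$, the core spans a face of $P(M)$ with the same optimal triple.

Define the *complexity* of $M$ to be the number of non-bivalent regions of $T(M)$ plus the total genus of the bivalent ones. Order the cells with span $V$ by decreasing volume, and for equal volumes by increasing complexity. This arranges them in a sequence of levels, with $M$ and $K(M)$ at the same level.

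We claim that a face $P(M')$ of $P(M)$ with $M'\not\supset K(M)$ lies either in $B'(V)$ or at an earlier level. Suppose it has span $V$. Its volume is at least that of $M$, since it imposes fewer constraints. If the volumes agree, the optimal triples agree, so $T(M')=T(M)\cap M'$. This set spans $V$, so its dual graph arises from $\Gamma(T(M))$ by contracting a forest. Contracting an edge between two bivalent vertices preserves the complexity. Contracting any other edge that is not a loop lowers it. The forest contains an edge of $K(M)$, and contracting this edge first proves the claim.

Now fix a core $K$, with optimal triple $(\rho,A,s)$. Label the boundary circles of each region $F_i$ by their homology classes, taken with the boundary orientation, and put
$$q(k)=\big(\rho(k)^2-|A\bar k|^2\big)/s^2 .$$
Then $q=1$ on every label. A curve in $F_i$ has its class in $V$ exactly when it separates $F_i$. Such a curve can be oriented to satisfy (2) strictly exactly when $q(c)>1$, and the orientation is then unique.

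A multicurve with core $K$ consists of $K$, some curves of this sort, and some tight curves lying in bivalent regions of $K$. Conversely, by $(*)$, every multicurve of this form gives a cell with core $K$. So the cells with core $K$ are the $P(K\cup\sigma)$, where $\sigma$ is a simplex, possibly empty, of $X_K=X(F_1)*\cdots*X(F_v)$.

The union of these cells is a cone, with apex an interior point $o$ of $P(K)$, on the union of their faces not containing $P(K)$. By the claim, the base of the cone is its intersection with $B'(V)$ and the earlier levels. For each vertex of $X_K$, fix an expression of its class in terms of the curves of $K$. These expressions identify a neighborhood of $o$ in $P(K\cup\sigma)$ with a neighborhood of $(o,0)$ in $P(K)\times\mathbb R_{\ge0}^\sigma$, compatibly with faces. Radial projection from $o$ then identifies the base with $\partial P(K)*X_K$. ∎

*Proof of Lemma 2.* Call a boundary circle an *input* if $\rho(k_i)>0$ and an *output* if $\rho(k_i)<0$. Let there be $m$ inputs and $n$ outputs. A *splitting curve* is one that separates all the inputs from all the outputs. Proposition 3.1 of [G] says that the complex of splitting curves of a surface other than an annulus satisfies
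$$\ell\ \ge\ h-1+[m\ge2]+[n\ge2], \tag{4}$$
where a bracket is $1$ if its condition holds and $0$ if not. This settles the case $N=2$.

In this proof we consider only separating curves for which the sum of the $\rho(k_i)$ on one side is nonzero. The side where it is positive lies *below* the curve $c$, and $\rho(c)$ denotes this positive sum. Thus $c$ is an output of the piece below it and an input of the piece above. The *type* of a separating curve records the boundary circles and the genus on each side. Distinct curves of one type cannot be disjoint. A curve is *pure* if one of its sides contains at least two boundary circles of $F$ and these are all inputs or all outputs.

We add curves in three stages. Each stage uses the fact that coning off subcomplexes with $\ell\ge t-1$ preserves the property $\ell\ge t$.

For the first stage suppose $m\ge2$. Let $I(F)$ be the complex of curves having at least two inputs and no outputs below them. We show by induction on $m$ that
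$$\ell(I(F))\ge h+m-2+[n\ge2]. \tag{5}$$
For $m=2$ this is (4). For $m\ge3$, cap off an input $z$ to get a surface $F'$. Let $I'\subset I(F)$ consist of the curves that become vertices of $I(F')$. The fibers of $I'\to I(F')$ over points of open simplices are trees [KLS], so this map is a homotopy equivalence.

The remaining vertices of $I(F)$ are of two kinds. A curve of the first kind has below it $z$, one other input, and some genus $j\ge0$. A curve of the second kind occurs only when $n=1$, and cuts off a pair of pants containing $z$ and the output.

Adjoin to $I'$ one curve of the first kind with $j=0$. Its link in $I'$ maps isomorphically to $I(F')$, so the result is contractible. Adjoin next the curves of the second kind, and then the rest of the first kind in order of increasing $j$. Among the added curves, two are disjoint only if they are nested curves of the first kind. Hence each link, at the moment it is coned off, is the join of the complexes $I$ of the two pieces, where a pair of pants contributes the empty complex. By induction it has
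$$\ell\ \ge\ j+\big(h-j+m-3+[n\ge2]\big),$$
with $j=0$ for the second kind. This proves (5).

In the second stage we add the other pure curves. These have above them no inputs and between $2$ and $n-1$ outputs. Let $O$ be a union of types of such curves which, with each of its curves, contains all such curves lying above it. We claim that the full subcomplex on $I(F)$ and $O$ still satisfies (5). Use induction on $-\chi(F)$ and on the number of types in $O$.

Remove a type $c$ of $O$ whose upper side is maximal. The link of $c$ is a join of two complexes. The one below $c$ is of the kind under consideration, on a surface of some genus $h_1$ with $m$ inputs and at least two outputs. It has $\ell\ge h_1+m-1$. The one above $c$ has $\ell\ge h-h_1$, by (5) with inputs and outputs exchanged. This proves the claim. We may arrange that $m\ge n$ by changing the sign of $\rho$, so for $N\ge3$ the complex of all pure curves satisfies the bound of the lemma.

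For the third stage, call a union of types $X$ *closed* if the following hold for connected subsurfaces $R\subset F$.

(i) Suppose $R$ has at least three boundary circles, and all but one of them lie in $X\cup\partial F$ and are all inputs or all outputs of $R$. Then the remaining circle lies in $X\cup\partial F$.

(ii) If $R$ has two boundary circles, both in $X\cup\partial F$, then the splitting curves of $R$ lie in $X$.

The vertex set of $X(F)$ is closed. Condition (ii) is clear. For (i), the triangle inequality shows that a sum of two or more vectors satisfying $\rho\ge\sqrt{1+q'}$ satisfies $\rho\ge\sqrt{4+q'}$. A closed set contains all the pure curves, and it restricts to a closed set on each side of any of its curves. We prove the bound of the lemma for all closed sets, by induction on $-\chi(F)$ and on the number of types. The case $N=2$ is (4), and the case where all curves are pure has been done.

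Choose an impure curve of $X$ with $\rho$ minimal. It partitions the boundary circles into sets $E$ and $E'$ with $|E|\le|E'|$. Among the curves of $X$ inducing this partition, let $c$ have the largest genus on the side of $E$. We check that removing the type of $c$ leaves a closed set. Condition (ii) persists by the choice of the genus, since $|E'|\ge2$.

Suppose (i) failed. Then a curve of this type would be, say, the single output of a subsurface $R$ with at least two inputs. These inputs have smaller $\rho$, so each is pure or is a boundary circle of $F$. Each has an input of $F$ below it, and hence also above it, namely below another input of $R$. So none of them has an output of $F$ below it. This makes $c$ pure, a contradiction.

The link of $c$ is the join of the complexes of two closed sets, on pieces with $h_1+h_2=h$ and $N_1+N_2=N+2$. The function $f(N)=\min(N-3,N/2-1)$ satisfies $f(N_1)+f(N_2)\ge f(N)-1$. So the link has $\ell\ge h+f(N)-1$, which completes the induction. ∎

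Lemma 3 comes from a form of the Lefschetz hyperplane theorem. Its proof follows Andreotti and Frankel [AF]; for much more general results of this kind see [GM].

**Lemma 4.** *Let $Y$ be a smooth complex projective variety, and let $D_1,\dots,D_k$ be smooth divisors with normal crossings. Suppose that $\sum a_i[D_i]$, with $a_i\in\mathbb R$, is represented by a closed real $(1,1)$-form having at least $p$ positive eigenvalues at every point. Let $U$ be the manifold with corners obtained by removing small tubular neighborhoods of the $D_i$, and let $\partial_+U$ be the union of its faces with $a_i>0$. Then $(U,\partial_+U)$ is $(p-1)$-connected.*

*Proof.* The hypothesis is open in the $a_i$, so we may replace the zero coefficients by small negative ones. Choose Hermitian metrics on the line bundles $\mathcal O(D_i)$, with sections $s_i$ defining $D_i$, and take $U=\{|s_i|\ge\epsilon\text{ for all }i\}$. By the $\partial\bar\partial$-lemma there is a smooth function $\phi_0$ on $Y$ such that
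$$\phi=\phi_0-\sum a_i\log|s_i|^2$$
has $\frac{i}{2\pi}\partial\bar\partial\phi$ equal to the given form away from the divisors.

Near a point of $\bigcup D_i$ choose coordinates in which the divisors through that point are $z_i=0$. Let $\xi=-\sum a_i|z_i|\,\partial/\partial|z_i|$, summed over these divisors. As we approach the point, $\xi\phi\to2\sum a_i^2>0$ and $\xi\log|s_i|\to-a_i$. Hence for small $\epsilon$ the function $\phi$ has no critical points near $\partial U$. After a $C^2$-small perturbation in the interior it is a Morse function on $U$. A partition of unity now gives a gradient-like vector field for $\phi$ that points out of $U$ along the faces with $a_i>0$ and into $U$ along the others.

At a critical point the Levi form is positive on a complex subspace of dimension $p$. A real subspace of it on which the Hessian is nonpositive contains no complex line, so it has dimension at most $p$. Thus the Hessian has at least $p$ positive eigenvalues, and the points flowing up to the critical point form a manifold of codimension at least $p$.

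A map $(D^j,\partial D^j)\to(U,\partial_+U)$ with $j<p$ can be perturbed, rel boundary, to miss these manifolds. The flow then carries each of its points to $\partial_+U$, in a time which is continuous by transversality. ∎

*Proof of Lemma 3.* There is nothing to prove when $N=2$. For the sake of an induction on $h$ we prove a more general statement.

For a set $Z$ of boundary circles and a separating curve $c$, possibly boundary-parallel, let $\delta_Z(c)=1$ if each side of $c$ either has positive genus or contains a circle of $Z$. Let $\delta_Z(c)=0$ otherwise. Call a function
$$d(c)=q(c)-1-\sum_Z t_Z\,\delta_Z(c),\qquad t_Z\ge0,$$
*admissible* if $d\ge0$ on the boundary circles $\partial_1,\dots,\partial_N$. Let $X_d$ be the complex of separating curves with $d>0$. We show that $\ell(X_d)\ge N-e(h)$ for every admissible $d$. The lemma is the case $d=q-1$. We may assume $N>e(h)$.

Call a separating curve *planar* if one of its sides has genus zero. We first treat the subcomplex $X_d^0$ of planar curves in $X_d$. Regard the boundary circles as marked points, and define a smooth projective variety $Y$ as follows.

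- If $h=0$, let $Y=\overline{\mathcal M}_{0,N}$.
- If $h=1$, let $Y$ be the fiber of $\overline{\mathcal M}_{1,N}\to\overline{\mathcal M}_{1,1}$ over a smooth curve.
- If $h\ge2$, let $Y$ be the fiber of $\overline{\mathcal M}_{h,N}\to\overline{\mathcal M}_h$ over a smooth curve.

In the last two cases $Y$ is the Fulton–MacPherson compactification [FM] of the configuration space of the curve, taken modulo translations when $h=1$. In every case
$$\dim Y-h=N-e(h).$$
The boundary of $Y$ has normal crossings, with one smooth component $D_\tau$ for each type $\tau$ of planar curve.

We need two known facts about classes on $Y$. Let $\psi_i$ be the cotangent class at the $i$th point, which is nef.

The first is that $\kappa_1=12\lambda-\delta+\sum\psi_i$ is ample on $\overline{\mathcal M}_{h,N}$, where $\lambda$ is the Hodge class and $\delta$ is the boundary class [C]. Since $\lambda$ vanishes on $Y$, the class $\kappa=\sum\psi_i-\sum D_\tau$ is ample on $Y$. It follows that
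$$\kappa_Z=\sum_i\delta_Z(\partial_i)\,\psi_i-\sum_\tau\delta_Z(\tau)\,D_\tau$$
is nef. Indeed, if forgetting the points outside $Z$ leaves a stable type, then $\kappa_Z$ is the pullback of $\kappa_1$ under the forgetful map. Otherwise $\kappa_Z=0$. The only nontrivial case of this is $h=0$ and $Z=\{i,j\}$, where it is the standard relation expressing $\psi_i+\psi_j$ as the sum of the divisors separating $i$ from $j$.

The second fact is Hain's formula for the theta divisor [Hai], [GZ]. Let $b_1,\dots,b_N$ be real numbers with sum zero, and let $b_\tau$ be their sum over one side of $\tau$. Then the class
$$\Theta(b)=\sum b_i^2\,\psi_i-\sum b_\tau^2\,D_\tau$$
is represented by a semipositive form of rank at most $h$. For integer $b$ the formula says that $\Theta(b)$ is twice the pullback of the theta class under the Abel–Jacobi map $\sum b_iz_i$. It is therefore represented by a positive multiple of $i\sum_{a=1}^h\eta_a\wedge\bar\eta_a$, where $\eta_a=\sum b_i\,z_i^*\omega_a$ and the $\omega_a$ are an orthonormal basis of holomorphic differentials. Both sides are quadratic in $b$, so this extends to real $b$. For $h=0$ the assertion is that $\Theta(b)=0$, which follows by summing the relations for $\psi_i+\psi_j$ with coefficients $-b_ib_j$.

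Now write $q=\rho^2-\sum_a\rho_a^2$ with the $\rho_a$ linear. Let $\Theta(\rho)$ stand for $\Theta(\rho(k_1),\dots,\rho(k_N))$, and similarly for the $\rho_a$. Comparing coefficients gives
$$\sum_\tau d(\tau)\,D_\tau=\Big(\kappa+\sum_Z t_Z\kappa_Z+\sum_i d(\partial_i)\,\psi_i+\sum_a\Theta(\rho_a)\Big)-\Theta(\rho).$$
The class in parentheses is the sum of an ample class and nef classes, so it contains a Kähler form. The difference is positive on the kernel of the form representing $\Theta(\rho)$. Thus Lemma 4 applies with $p=\dim Y-h=N-e(h)$.

The universal cover of the interior of $Y$ is a contractible manifold $\mathcal T$. It is the Teichmüller space of the marked surface if $h=0$, and a fiber of the forgetful map of Teichmüller spaces otherwise. So the universal cover $\widetilde U$ of $U$ is contractible.

As in Harvey's bordification [Har], the codimension one faces of $\widetilde U$ correspond to the planar curves of $F$, and a collection of faces meets exactly when the curves are disjoint. The intersection is then contractible. Up to homotopy it is the product of the twist parameters, the Teichmüller spaces of the genus zero pieces, and the space $\mathcal T$ of the piece of positive genus if there is one. By the nerve theorem, the preimage of $\partial_+U$ is homotopy equivalent to $X_d^0$. Lemma 4 now gives $\ell(X^0_d)\ge N-e(h)$. This finishes the proof when $h\le1$, since then all separating curves are planar.

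For $h\ge2$ put $d_t=d-t\,\delta_\emptyset$ with $t\ge0$. This is admissible, and it differs from $d$ only on the nonplanar curves. For large $t$ its complex is $X_d^0$. As $t$ decreases to $0$ the complex grows finitely many times, each time by the nonplanar curves with $d_t=0$. We use the usual link argument, as in [HV]. Adjoin the simplices $\sigma$ consisting of new curves in order of dimension. Each step attaches $\sigma*L$ along $\partial\sigma*L$, where $L$ is the subcomplex of $X_{d_t}$ on the curves disjoint from $\sigma$.

If $\sigma$ has $j$ curves, it cuts $F$ into $j+1$ pieces, each of genus less than $h$, with $N+2j$ boundary circles in all. Label each new circle by the sum of the labels beyond it. On a piece, $\delta_Z$ restricts to $\delta_{Z'}$, where $Z'$ consists of the circles of $Z$ in the piece and the new circles beyond which there is positive genus or a circle of $Z$. Since $d_t=0$ on the new circles, each piece is a labeled surface and $d_t$ is admissible on it.

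The complex $L$ is the join of the complexes $X_{d_t}$ of the pieces. By induction and (1),
$$\ell(\partial\sigma*L)\ \ge\ (j-1)+(N+2j)-e(h)-3j\ =\ N-e(h)-1 .$$
So the bound $\ell\ge N-e(h)$ persists down to $t=0$. ∎

By the count in the proof of the theorem, $C^r_x$ would be spherical for all $r$ if every labeled surface satisfied $\ell(X(F))\ge N-3+h$. Lemma 2 gives this when $N\le4$, and Lemma 3 gives it when $h\le1$. We do not know whether it holds in general.
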